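# Recycling noise to speed up the Langevin clock quadratically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplying the forces in an overdamped system by λ and injecting matched white noise makes it run λ times faster at an unchanged equilibrium distribution. We show theoretically that the same force scale supports a speed-up of λ² if the injected noise is recycled from the system's own measured motion. A linear feedback loop does this with no model of the potential and no increase in noise amplitude. The Boltzmann distribution and the Crooks and Jarzynski relations remain exact despite loop delay and detector noise. Every integrated correlation time falls by λ², up to an explicit term proportional to the loop lag, and no controller that samples unknown potentials can improve on this factor. For the parameters of a recent optical-tweezer experiment, we predict a further eightfold reduction of the mean reduced work.

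---

Colloids, biomolecules and the circuits of a thermodynamic computer are often described by overdamped Langevin dynamics. Their mobility determines how fast they produce independent samples and how far they lag behind a driving protocol. Whitelam proposed raising it in effect by multiplying the potential by λ and adding white noise [1,2]. Basak, Whitelam and Bechhoefer realized this with a trapped bead, up to λ = 10.8 [3], and its energetic cost has since been analyzed [4]. In all of this work, the speed-up equals the force scale λ, which is limited by laser power or coupling strength.

Here, we show that the attainable speed-up is λ². Once the forces have been scaled, the motion reveals them with high signal-to-noise ratio, and independent injected noise makes no use of that information. We replace it with a delayed echo of the measured motion. Over any interval shorter than the delay, the echo has exactly the statistics of the white noise prescribed in Refs. [1–3]. Over longer times, its correlations supply a second factor of λ. We also prove that a larger factor is impossible.

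Several ingredients are known. Velocity feedback can retune friction while preserving a Boltzmann distribution [5,6]. Closest to our construction, Holubec et al. showed that delayed linear forces yield Boltzmann statistics and fluctuation theorems when accompanied by suitably colored noise [7]. In machine learning, gradient noise has been used in place of thermal noise [8], and sampling from noisy gradients obeys information-theoretic lower bounds [9,10]. Our contributions are a loop that reaches λ² at unchanged actuation, a speed guarantee at finite delay for nonlinear potentials, and a matching limit with the sharp constant.

Other recent approaches optimize the driving protocol [11] or the initial state [12] of a thermodynamic computer, or use delay to destabilize a well and hasten escape [13]. The present one, like clock rescaling itself, retains the target distribution and uses the same controller for every potential.

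*Quadratic clock rescaling*—Let $x$ denote $N$ coordinates with mobility $\mu$ and diffusion constant $D=\mu k_{\rm B}T=\mu/\beta$. We multiply the potential $U(x,t)$ by $\lambda>1$ and apply an extra force $u/\mu$:

$$\dot x=-\lambda\mu\nabla U+\sqrt{2D}\,\eta_0+u. \tag{1}$$

The bath noise $\eta_0$ is Gaussian and white with unit intensity, where intensity means the coefficient of $\delta(t-t')$ in the correlation function. The unscaled system has $\lambda=1$ and $u=0$.

References [1–3] take $u$ to be independent white noise of intensity $2D(\lambda-1)$, so that $\mu$ becomes $\lambda\mu$. Going further requires measurement. In a harmonic trap with unscaled relaxation time $\tau_{\rm r}$, any $u$ that is independent of $x$ leaves the memory of the initial position decaying at rate $\lambda/\tau_{\rm r}$.

Suppose instead that we could set $u=(1-1/\lambda)\dot x$. Equation (1) would become

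$$\dot x=-\lambda^2\mu\nabla U+\sqrt{2\lambda^2D}\,\eta_0, \tag{2}$$

which is the unscaled system with mobility $\lambda^2\mu$. This prescription needs an instantaneous, noiseless measurement of a Brownian velocity. Simply delaying the signal breaks the fluctuation–dissipation relation. The following loop avoids both problems.

*Feedback loop*—For each coordinate, the controller receives a noisy reading $y=x+\nu$ after a delay $t_{\rm d}\ge0$. It stores the integral $A$ of its own output, $\dot A=u$, and applies

$$\theta\,u(t)=b\,y(t-t_{\rm d})-A(t)-A(t-t_{\rm d}),\qquad b=2\left(1-\frac1\lambda\right), \tag{3}$$

where $\theta>0$ is a filter time. The reading error $\nu$ must be independent Gaussian white noise of intensity

$$S=\frac{\lambda^2D\,\theta^2}{2(\lambda-1)}. \tag{4}$$

A quieter detector is brought up to $S$ by adding random numbers to its output. A noisier one is accommodated by increasing $\theta$. Nothing in Eqs. (3) and (4) depends on $U$. The loop lag enters our bounds through

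$$t_*=\tfrac12(\lambda-1)(t_{\rm d}+\theta). \tag{5}$$

*Results*—We assume that $U$ is smooth and confining, with bounded curvature. It need not be convex. The Supplementary Information gives the precise assumptions and all proofs.

First, equilibrium is preserved exactly, for every $t_{\rm d}$ and $\theta$ (Secs. I–III). In a static potential, the closed loop converges from any initial state to a unique stationary state, in which $x$ has density proportional to $e^{-\beta U}$. For protocols that start in this state, the work $W=\int\partial_tU\,dt$ obeys the Crooks and Jarzynski relations [14,15],

$$\frac{P_{\rm F}(W)}{P_{\rm R}(-W)}=e^{\beta(W-\Delta F)},\qquad \langle e^{-\beta W}\rangle=e^{-\beta\Delta F}. \tag{6}$$

The same controller serves both directions, and no information term appears. The reduced work $\beta W$ is the quantity written $\beta_\lambda W_\lambda$ in Ref. [3].

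Second, the actuator needs no additional amplitude (Sec. III). In the stationary state, on any window of duration $t_{\rm d}$, the output $u$ is Gaussian white noise of intensity $2D(\lambda-1)$, exactly as in linear clock rescaling.

Third, the dynamics accelerate quadratically. As $t_{\rm d}+\theta\to0$, trajectories that start in the stationary state converge to those of Eq. (2), for any protocol (Sec. III). At finite lag, take any observable $f(x)$ with zero equilibrium mean and finite variance. Its integrated correlation time is

$$\tau_f=\frac1{\langle f^2\rangle}\int_0^\infty\langle f(x(t))f(x(0))\rangle\,dt,$$

and an average of $f$ over a long time $t$ has variance $2\langle f^2\rangle\tau_f/t$. Let $\tau_f^0$ be the value for the unscaled system, and choose $\kappa_-\ge0$ so that no eigenvalue of the Hessian of $U$ lies below $-\kappa_-$. Then (Sec. IV)

$$\boxed{\;\frac{\tau_f^0}{\lambda^2}\;\le\;\tau_f\;\le\;\frac{\tau_f^0}{\lambda^2}+t_*\left(1+\mu\kappa_-\tau_f^0\right).\;} \tag{7}$$

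Linear rescaling gives $\tau_f^0/\lambda$. The relative correction in Eq. (7) is $\lambda^2t_*(1/\tau_f^0+\mu\kappa_-)$, which contains neither the dimension $N$ nor a growing Arrhenius factor.

Fourth, the factor λ² is optimal (Sec. V). Consider any causal controller whose force scale never exceeds λ and which learns about the potential only through the motion. It may be nonlinear or adaptive, and its detector may be perfect. Suppose its time averages converge to Boltzmann averages for every potential $U'$ in some neighborhood $\mathcal N$ of $U$. Then any estimate $\hat f_t$ formed from a run of length $t$, including the time average, satisfies

$$\liminf_{t\to\infty}\ \sup_{U'\in\mathcal N}\ t\,\mathbb E_{U'}\!\left[\big(\hat f_t-\langle f\rangle_{U'}\big)^2\right]\ \ge\ \frac{2\langle f^2\rangle\,\tau_f^0}{\lambda^2}. \tag{8}$$

By Eq. (7), a fast loop approaches this variance for all observables at once.

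Finally, we apply the loop to the protocol of Ref. [3], in which a harmonic trap moves a distance $c_{\rm f}$ at constant speed in a time $t_{\rm f}$. The work is Gaussian, and for any lag (Sec. VI)

$$\beta\langle W\rangle=\tfrac12{\rm Var}(\beta W)\le\frac{c_{\rm f}^2}{\lambda^2Dt_{\rm f}}\left(1+\frac{2t_*}{t_{\rm f}}\right). \tag{9}$$

With $n$ trials in each direction, half the difference between the forward and reverse mean works estimates $\Delta F$ with standard error $k_{\rm B}T\sqrt{\beta\langle W\rangle/n}$. While $t_*\lesssim t_{\rm f}$, this error falls as $\lambda^{-1}$, compared with $\lambda^{-1/2}$ in Ref. [3].

That experiment had $\lambda=10.8$, $t_{\rm f}=\tau_{\rm r}=3.1$ ms, $D=0.31$ µm²/s and $c_{\rm f}^2/(Dt_{\rm f})=25$. For illustration we set both $t_{\rm d}$ and $\theta$ to its sampling time of 20 µs, so that $t_*=196$ µs. Equation (4) then tolerates about 6 nm of detector noise in a 20 µs average. The predictions are:

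| | Linear rescaling (Eq. (11) of Ref. [3]) | Loop of Eq. (3) |
|---|---|---|
| Effective mobility at zero frequency | $10.8\,\mu$ | $116.6\,\mu$ |
| Mean reduced work | 2.10 | ≤ 0.242 |
| Variance of $e^{-\beta W}$, equal to $e^{2\beta\langle W\rangle}-1$ | 66 | ≤ 0.63 |

In the large-sample limit, the Jarzynski estimator thus needs about a hundred times fewer trials at the same laser power. For comparison, combining linear rescaling with the minimum-work protocol [16] gives $\beta\langle W\rangle=25/(\lambda+2)=1.95$.

*Discussion*—The price of the second factor of λ is a detector and a fast loop for each coordinate. The lag acts like inertia with momentum relaxation time $t_*$. When $t_*$ exceeds $\tau_{\rm r}/\lambda^2$, as in the example above, a short integrated correlation time need not imply equally fast decay of transients. Reproducing Eq. (2) closely in that apparatus would require a lag well below 5 µs.

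A slower loop can still be used in part. For $1<\lambda'\le\lambda$, first apply linear rescaling by $\lambda/\lambda'$. Then run the loop with $(\lambda',D\lambda/\lambda')$ in place of $(\lambda,D)$. Equation (7), applied to the rescaled system, gives

$$\tau_f\le\frac{\tau_f^0}{\lambda\lambda'}+\frac{\lambda'-1}{2}(t_{\rm d}+\theta)\left(1+\mu\kappa_-\tau_f^0\right). \tag{10}$$

Differentiating at $\lambda'=1$ shows that some $\lambda'$ strictly beats linear rescaling whenever $(t_{\rm d}+\theta)(1+\mu\kappa_-\tau_f^0)<2\tau_f^0/\lambda$.

These results are analytical and have not been tested by experiment or simulation. Like the theory behind Ref. [3], they assume overdamped motion and an actuator that transmits white noise in continuous time, so a sampled controller will add discretization error. As in Ref. [3], $W$ excludes the energy supplied by the noise source. Within this model, λ² is the largest gain in sampling rate that a force scale λ can provide, and one linear loop approaches it for every potential.

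---

# Supplementary Information

We assume that $U$ is smooth in $x$, has bounded Hessian and grows at least linearly at infinity. Protocols are continuous and piecewise $C^1$ in time, with $|\partial_t\nabla U|\le C(1+|x|)$. In Secs. IV and V, $U$ is static and the unscaled dynamics has a spectral gap. The integral defining $\tau_f$ carries a factor $e^{-pt}$ with $p\to0^+$, and our bounds hold for both its upper and lower limits.

We write $V=\beta U$ and $\rho=b-1=1-2/\lambda$, so that $|\rho|<1$.

## I. Response and noise of the closed loop

In terms of the Laplace variable $p$, Eq. (3) reads $A=E\,(by-A)$, with

$$E(p)=\frac{e^{-pt_{\rm d}}}{1+p\theta}.$$

Let $w=\dot x-u=-\lambda\mu\nabla U+\sqrt{2D}\,\eta_0$. Differentiating gives $u=E\,(bw+\rho u+b\dot\nu)$, and therefore

$$\dot x=Mw+(M-1)\dot\nu,\qquad M=1+\frac{bE}{1-\rho E}=\frac{1+E}{1-\rho E}. \tag{S1}$$

This filter is stable because $|\rho E|\le|\rho|<1$ for ${\rm Re}\,p\ge0$. At small $p$, $M=\lambda(1-pt_*+\dots)$.

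At $p=i\omega$ we have $\omega^2\theta^2|E|^2=1-|E|^2$, and Eq. (4) states that $b^2S=2D(\lambda-1)\theta^2$. The total noise in Eq. (S1) then has spectrum

$$2D\,\frac{|1+E|^2+(\lambda-1)(1-|E|^2)}{|1-\rho E|^2}
=2\lambda D\,\frac{1+(1-\rho){\rm Re}\,E-\rho|E|^2}{|1-\rho E|^2}
=2\lambda D\,{\rm Re}\,M. \tag{S2}$$

This is the fluctuation–dissipation relation at temperature $T$ for the mobility $\lambda\mu M$. From now on, except in Sec. V, we rescale lengths so that $\lambda D=1$.

As a device for the proofs, we define a *prepared start*. Draw $x(0)$ from the Boltzmann distribution. Independently, take the history for $t<0$ of a free particle running steadily under the loop, and translate it to end at $x(0)$. Translating $A$ by $b/2$ times the same amount preserves Eq. (3). For $t\ge0$, Eq. (S1) becomes

$$x(t)=x(0)-\int_0^tG(t-t')\,\nabla V(x(t'),t')\,dt'+\Xi(t). \tag{S3}$$

Here $G$ is the step response of $M$. The process $\Xi$ is Gaussian, starts at zero and is independent of $x(0)$, and $\dot\Xi$ has spectrum $2\,{\rm Re}\,M$. Since $\nabla V$ is Lipschitz, Eq. (S3) has a unique solution.

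## II. Markovian approximation

We replace the delay by a chain of first-order filters [17] and embed the result in a Markov process with a Gibbs state, in the manner of Ref. [18]. Set $\theta_1=\theta$ and $\theta_2=\dots=\theta_n=t_{\rm d}/(n-1)$, taking $n=1$ if $t_{\rm d}=0$. Then $E_n=\prod_j(1+p\theta_j)^{-1}$ tends to $E$. Let $M_n=(1+E_n)/(1-\rho E_n)$.

Define a matrix $\Gamma$, acting on $z=(z_0,\dots,z_n)$, by

$$(\Gamma z)_0=z_0+z_n,\qquad(\Gamma z)_1=\frac{z_1-\tilde z}{b},\qquad(\Gamma z)_j=\frac{z_j-z_{j-1}}{b}\quad(j\ge2),$$

where $\tilde z=bz_0+\rho z_n$. It is invertible, since $\Gamma z=0$ forces both $z_1=\dots=z_n=-z_0$ and $z_1=z_0$. A telescoping sum gives

$$\sum_{j\ge1}z_j(\Gamma z)_j=\frac{z_n^2-\tilde z^2}{2b}+\frac b2\sum_{j\ge1}(\Gamma z)_j^2 .$$

We add $z_0(\Gamma z)_0$ and use $\tilde z+z_n=b(\Gamma z)_0$ and $\tilde z-z_n=b(\Gamma z)_0-2z_n$. The result is $z\cdot\Gamma z=(\Gamma z)\cdot R\,\Gamma z$, with $R={\rm diag}(1/\lambda,b/2,\dots,b/2)$. Equivalently,

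$$\Gamma^{-1}+\Gamma^{-\mathsf T}=2R,\qquad\Gamma+\Gamma^{\mathsf T}=2\,\Gamma R\,\Gamma^{\mathsf T}. \tag{S4}$$

With $e_0=(1,0,\dots,0)$, direct substitution and Eq. (S4) give

$$\Gamma^{-1}e_0=\left(\tfrac1\lambda,\tfrac b2,\dots,\tfrac b2\right),\qquad\Gamma^{-\mathsf T}e_0=\left(\tfrac1\lambda,-\tfrac b2,\dots,-\tfrac b2\right). \tag{S5}$$

*The chain*—Extend each coordinate to $q_i=(x_i,a_{i1},\dots,a_{in})$, with gradient $\nabla_i$, and let

$$\dot q_i=-\Gamma\nabla_iH+\zeta_i,\qquad H=V+\sum_{i,j}\frac{b\,a_{ij}^2}{2\theta_j}. \tag{S6}$$

The $\zeta_i$ are independent white noises with intensity matrix $\Gamma+\Gamma^{\mathsf T}$. For averages over $e^{-H}$, integration by parts shows that the generator $L$ obeys

$$-\langle g\,L\psi\rangle=\sum_i\langle\nabla_i\psi\cdot\Gamma\nabla_ig\rangle. \tag{S7}$$

Hence $e^{-H}$ is stationary, and the adjoint process is Eq. (S6) with $\Gamma^{\mathsf T}$ in place of $\Gamma$. Under $e^{-H}$, the variables $r_i=\frac b2\sum_ja_{ij}$ are centered Gaussians, independent of $x$ and of each other, with

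$$\langle r_i^2\rangle=\frac b4\sum_j\theta_j=\frac{t_*}{\lambda}. \tag{S8}$$

*Eliminating the auxiliary variables*—Put $z=-\nabla_iH$ and regard $z_0=-\partial V/\partial x_i$ as the input to a linear system. Without noise, $\theta_1\dot z_1=\tilde z-z_1$ and $\theta_j\dot z_j=z_{j-1}-z_j$. Thus $z_n=E_n\tilde z$ and $\dot x_i=z_0+z_n=M_nz_0$.

With noise, Eq. (S6) reads

$$Z\dot q_i=z_0e_0+\Gamma^{-1}\zeta_i,\qquad Z=\Gamma^{-1}+{\rm diag}\!\left(0,\frac b{p\theta_1},\dots,\frac b{p\theta_n}\right),$$

so $M_n=(Z^{-1})_{00}$. The noise $\Gamma^{-1}\zeta_i$ has intensity $2R$, which equals $Z+Z^\dagger$ at $p=i\omega$. Its contribution to $\dot q_i$ therefore has spectral matrix $Z^{-1}+(Z^{-1})^\dagger$, whose $00$ entry is $2\,{\rm Re}\,M_n$.

It follows that, when the chain starts from $e^{-H}$, $x$ obeys Eq. (S3) with $M_n$ in place of $M$. Transposing $\Gamma$ transposes $Z$ and leaves $M_n$ unchanged. The chain and its adjoint thus give the same law for $x$ under any protocol.

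*Work relation*—For static $V$, the transition densities of the two processes satisfy $e^{-H(q)}P(q\to q')=e^{-H(q')}P^\dagger(q'\to q)$. Multiply these identities along a stepwise protocol, as in Ref. [14]. The weight of a forward path is then $e^{\beta(W-\Delta F)}$ times that of the reversed path under the adjoint dynamics and reversed protocol. Continuous protocols follow by refining the steps. Since $W$ depends only on $x$, the adjoint can be replaced by the original chain. For every continuous, compactly supported $\Phi$,

$$\big\langle\Phi(W)\,e^{-\beta(W-\Delta F)}\big\rangle_{\rm F}=\langle\Phi(-W)\rangle_{\rm R}. \tag{S9}$$

## III. Stationary state of the delayed loop

*Passing to the limit*—The step response of $M_n$ is

$$G_n(t)=1+b\sum_{k\ge1}\rho^{k-1}\Pi_{n,k}(t),$$

where $\Pi_{n,k}$ is the cumulative distribution of a sum of $k$ independent waiting times with Laplace transform $E_n$. Hence $|G_n|\le1+b/(1-|\rho|)$, and $G_n\to G$ almost everywhere.

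Construct all the noises from one white noise, using Fourier amplitudes $\sqrt{2\,{\rm Re}\,M_n}$. These are uniformly bounded and converge pointwise. For $t\le t_{\rm f}$ we have $|e^{i\omega t}-1|^2/\omega^2\le\min(t_{\rm f}^2,4/\omega^2)$. Dominated convergence then gives $\sup_{t\le t_{\rm f}}\|\Xi_n(t)-\Xi(t)\|\to0$, where $\|\cdot\|$ is the root-mean-square norm. Subtracting the two versions of Eq. (S3) gives

$$\|x^{(n)}(t)-x(t)\|\le C\int_0^t\|x^{(n)}(t')-x(t')\|\,dt'+o(1).$$

By Grönwall's inequality, $x^{(n)}(t)\to x(t)$ in mean square, uniformly on bounded intervals. The bound on $\partial_t\nabla U$ makes the work converge in mean.

Stationarity of $x$, its Boltzmann distribution and Eq. (S9) therefore hold for the delayed loop with the prepared start. Equation (S9) is the Crooks relation, and letting $\Phi$ increase to 1 gives the Jarzynski relation. The limit also inherits from the chain the property that waiting before a protocol begins does not change the subsequent law of $x$.

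The same argument applies when $t_{\rm d}+\theta\to0$. Then $E\to1$, $M\to\lambda$ and $G(t)\to\lambda$ for $t>0$, so the limiting process obeys Eq. (2).

*Arbitrary initial states*—The Markov state of the loop consists of $x(t)$, $A(t)$ and the signal in transit, namely $by-A$ over $(t-t_{\rm d},t]$. We represent this signal by its running integral, a continuous function. The evolution depends continuously on the initial state.

From the prepared start in a static potential, $x(t)$ has bounded second moments. So does $A=[bE/(1+E)](x+\nu)$. Indeed, $1+p\theta+e^{-pt_{\rm d}}$ has no zeros with ${\rm Re}\,p\ge0$, so this filter has a bounded, exponentially decaying kernel. The integrated signal is then a Brownian motion plus a function whose derivative is bounded in mean square. The laws of the state are therefore tight, and the Krylov–Bogoliubov theorem provides a stationary law.

Now start from any state and condition on $\eta_0$ over $[0,t_{\rm d}]$, which fixes $x$ and $A$ on that interval. On $[t_{\rm d},2t_{\rm d}]$, the pair $(x,A)$ is a diffusion with Lipschitz drift and constant nondegenerate noise, supplied by $\eta_0(t)$ and $\nu(t-t_{\rm d})$. Its endpoint has a positive density.

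The noise $\nu$ over $(t_{\rm d},2t_{\rm d}]$ has not yet acted. Given everything else, the signal in transit is $b\nu$ plus a continuous function. By the Cameron–Martin theorem, its law has the same null sets as that of $b\nu$. All transition laws over a time $2t_{\rm d}$ are thus mutually equivalent. For $t_{\rm d}=0$, the pair $(x,A)$ is itself a nondegenerate diffusion, and equivalence holds over any positive time.

Doob's theorem states that a Markov chain on a Polish space with a stationary law and mutually equivalent transition laws converges to that law in total variation from every initial state [19]. In particular, the prepared start converges to it. Because waiting does not change the law of $x$, all results for the prepared start also hold in the stationary state.

*Actuator output*—For $t\le t_{\rm d}$ we have $G=1$. By Eq. (S2), the covariance of $\dot\Xi$ is $2\delta(t)+G'(|t|)$, so $\dot\Xi$ is white on $[0,t_{\rm d}]$. In physical units, $\sqrt{2D}\,\eta_0+u$ is therefore Gaussian white noise of intensity $2\lambda D$ on this window. There, $u$ is determined by the state at time zero and so is independent of $\eta_0$. Dividing characteristic functionals shows that $u$ is Gaussian white noise of intensity $2D(\lambda-1)$.

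## IV. Bounds on correlation times

We test a resolvent equation against simple functions. Related estimates for inertial Langevin dynamics appear in Refs. [20,21].

Let $\mathcal L=\nabla^2-\nabla V\cdot\nabla$ act on functions of $x$, and write $\partial_i=\partial/\partial x_i$. Put $f=-\mathcal L\phi$ and $J=\langle f\phi\rangle=\langle|\nabla\phi|^2\rangle$. The unscaled generator is $\mathcal L/\lambda$ in our units, so

$$\langle f^2\rangle\,\tau_f^0=\lambda J. \tag{S10}$$

Assume first that $\phi$ is smooth and compactly supported, and work with the chain (S6). For $p>0$, let

$$\psi=(p-L)^{-1}f,\qquad I_p=\langle f\psi\rangle=\int_0^\infty e^{-pt}\langle f(x(t))f(x(0))\rangle\,dt .$$

Since $\Gamma+\Gamma^{\mathsf T}$ is positive definite, $\psi$ has a square-integrable gradient. Set $Q_i=\Gamma^{\mathsf T}\nabla_i\psi$. For any square-integrable $g$ with square-integrable gradient, Eq. (S7) gives

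$$\langle fg\rangle=p\langle\psi g\rangle+\sum_i\langle Q_i\cdot\nabla_ig\rangle. \tag{S11}$$

Choosing $g=\psi$ and using Eq. (S4),

$$I_p=p\langle\psi^2\rangle+\sum_i\langle Q_i\cdot RQ_i\rangle\ \ge\ p\langle\psi^2\rangle+\frac1\lambda\sum_i\langle Q_{i0}^2\rangle. \tag{S12}$$

*Lower bound*—Choosing $g=\phi$ gives $J=p\langle\psi\phi\rangle+\sum_i\langle Q_{i0}\,\partial_i\phi\rangle$. The Cauchy–Schwarz inequality and Eq. (S12) yield

$$I_p\ge\frac{J^2}{\lambda J+p\langle\phi^2\rangle}. \tag{S13}$$

*Upper bound*—Integration by parts gives $I_p=\sum_i\langle\partial_i\phi\,\partial_i\psi\rangle$. Because $\partial_i\psi=(\Gamma^{-1}e_0)\cdot Q_i$, Eq. (S5) turns this into

$$I_p=\sum_i\Big\langle\partial_i\phi\Big(\frac{Q_{i0}}\lambda+\frac b2\sum_{j\ge1}Q_{ij}\Big)\Big\rangle .$$

Now choose $g=\sum_kr_k\,\partial_k\phi$, for which $\langle fg\rangle=0$. With $\chi_i=\sum_kr_k\,\partial_i\partial_k\phi$, Eq. (S11) becomes

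$$0=p\langle\psi g\rangle+\sum_i\Big\langle Q_{i0}\chi_i+\frac b2\,\partial_i\phi\sum_{j\ge1}Q_{ij}\Big\rangle .$$

Subtracting removes every component with $j\ge1$:

$$I_p=\sum_i\big\langle Q_{i0}\,(\partial_i\phi/\lambda-\chi_i)\big\rangle-p\langle\psi g\rangle .$$

We apply the Cauchy–Schwarz inequality with Eq. (S12), and then average over the $r_k$ using Eq. (S8). The cross terms vanish, leaving

$$I_p\le\lambda\sum_i\big\langle(\partial_i\phi/\lambda-\chi_i)^2\big\rangle+p\langle g^2\rangle
=(1+pt_*)\frac J\lambda+t_*\sum_{i,k}\big\langle(\partial_i\partial_k\phi)^2\big\rangle .$$

The integrated Bochner identity [22] is

$$\langle f^2\rangle=\sum_{i,k}\big\langle(\partial_i\partial_k\phi)^2\big\rangle+\big\langle\nabla\phi\cdot({\rm Hess}\,V)\nabla\phi\big\rangle .$$

In our units ${\rm Hess}\,V\ge-\lambda\mu\kappa_-$, so

$$I_p\le(1+pt_*)\frac J\lambda+t_*\big(\langle f^2\rangle+\lambda\mu\kappa_-J\big). \tag{S14}$$

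The bounds (S13) and (S14) do not depend on $n$, so by Sec. III they hold for the delayed loop. Because of the spectral gap, every centered, square-integrable $f$ equals $-\mathcal L\phi$ for some $\phi$ in the domain of $\mathcal L$. Smooth, compactly supported functions form a core for $\mathcal L$ [22]. At fixed $p$, every term in the two bounds is continuous under mean-square convergence of $\phi$ and $f$, so the bounds extend to all such $f$. Letting $p\to0$ and using Eq. (S10) proves Eq. (7).

## V. Limit for arbitrary controllers

We return to physical units. The argument adapts information bounds used for ergodic diffusions [23] and for fluctuation–response inequalities [24].

A controller here is any rule that makes $x(t)$ and the force scale $\lambda(t)\in[0,\lambda]$ causal functions of the initial state, private random numbers and the record of $w=\dot x-u$. This covers well-posed feedback from exact or noisy position measurements. The rule and the initial distribution are the same for all potentials in $\mathcal N$.

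We require only that, for each smooth, compactly supported $\phi$, the set $\mathcal N$ contain the potentials $\beta U_h=V-h\phi$ for all sufficiently small $|h|$. Let $m(h)=\langle f\rangle_{U_h}$, so that $m'(0)=\langle f\phi\rangle$.

The parameter $h$ adds a drift $h\lambda(t)D\nabla\phi$ to $w$, whose noise has intensity $2D$. By Girsanov's theorem, the log-likelihood is quadratic in $h$, and the Fisher information of the complete record is

$$\mathcal I_t(h)=\frac D2\,\mathbb E_h\!\int_0^t\lambda(t')^2\,|\nabla\phi(x(t'))|^2\,dt' .$$

The integrand is bounded, and time averages converge to Boltzmann averages by assumption. Hence

$$\limsup_{t\to\infty}\frac{\mathcal I_t(h)}t\le\frac{\lambda^2D}2\,\langle|\nabla\phi|^2\rangle_{U_h}.$$

Let $\pi(h)$ be a smooth prior density that vanishes at the ends of a small interval and has finite $\mathcal I_\pi=\int\pi'^2/\pi$. The van Trees inequality [25] states that every estimator satisfies

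$$\int\pi\,\mathbb E_h\big[(\hat f_t-m(h))^2\big]\,dh\ \ge\ \frac{\left(\int\pi\,m'\,dh\right)^2}{\int\pi\,\mathcal I_t\,dh+\mathcal I_\pi}.$$

The left side is at most the supremum over $\mathcal N$. Multiply by $t$, let $t\to\infty$, and then shrink the prior to $h=0$. The left side of Eq. (8) is thus at least

$$\frac{2}{\lambda^2}\,\frac{\langle f\phi\rangle^2}{D\langle|\nabla\phi|^2\rangle}.$$

As $\phi$ approaches the solution of $-D\mathcal L\phi=f$, the second fraction tends to $\langle f^2\rangle\tau_f^0$. This proves Eq. (8).

## VI. Work in a moving harmonic trap

We use the chain with $N=1$ and $\lambda D=1$. For a trap moving at speed $v=c_{\rm f}/t_{\rm f}$, the reduced work is $\beta W=v\int_0^{t_{\rm f}}z_0\,dt$, where $z_0=-\partial_xV$. The dynamics are linear, so $W$ is Gaussian and the fluctuations of $z_0$ are those in a trap at rest. The Jarzynski relation with $\Delta F=0$ then gives

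$$\beta\langle W\rangle=\tfrac12{\rm Var}(\beta W)=v^2\int_0^{t_{\rm f}}(t_{\rm f}-t)\,\langle z_0(0)z_0(t)\rangle\,dt, \tag{S15}$$

with the correlation evaluated in a trap fixed at the origin.

Define $X_\pm=x/\lambda\pm r$. By Eq. (S5), $LX_-=z_0$ and $L^\dagger X_+=z_0$. The function $K(t)=\langle X_+(0)X_-(t)\rangle$ therefore satisfies

$$K''(t)=\langle z_0(0)z_0(t)\rangle,\qquad K'(0)=\frac{\langle xz_0\rangle}\lambda=-\frac1\lambda,\qquad K(0)=\frac{\langle x^2\rangle}{\lambda^2}-\langle r^2\rangle .$$

The Cauchy–Schwarz inequality gives $K(t)\le\langle x^2\rangle/\lambda^2+\langle r^2\rangle$. Using Eq. (S8), the integral in Eq. (S15) is

$$K(t_{\rm f})-K(0)-t_{\rm f}K'(0)\le\frac{t_{\rm f}+2t_*}{\lambda}.$$

This bound is independent of $n$, and a limit of Gaussian variables is Gaussian, so the result holds for the delayed loop. Restoring units replaces $v^2$ by $v^2/(\lambda D)$ and gives Eq. (9).
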